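\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Sp}{\mathbb S}
\newcommand{\K}{\mathcal K}
\newcommand{\ve}{\varepsilon}
\newcommand{\vp}{\varphi}

\begin{document}

\title{Min-max width of $(n+1)$-manifolds and scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the min-max rigidity theorem of Marques-Neves to every dimension, for metrics near the round one. If a metric on $\Sp^{n+1}$ is $C^{1,\alpha}$-close to the round metric and has scalar curvature at least $n(n+1)$, then its width is at most $|\Sp^n|$, with equality only for the round metric. The same conclusion follows for closed simply connected manifolds with $R\geq n(n+1)$ and $(1-\ve)n\leq\Ric\leq\Lambda$, where $\Lambda$ is arbitrary and $\ve=\ve(n,\Lambda)$.
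\end{abstract}

\maketitle

\section{Introduction}

Let $(M^{n+1},g)$ be a closed connected Riemannian manifold, $n\geq 2$. In dimension three, a lower bound for the scalar curvature $R$ gives two well-known sharp area estimates. The first, due to Bray-Brendle-Neves \cite{BBN}, concerns area-minimizing spheres and is modelled on $\Sp^2\times\mathbb R$. The second concerns min-max surfaces and is modelled on $\Sp^3$. Namely, Marques-Neves \cite{MN} proved that a three-sphere with $R\geq 6$ and positive Ricci curvature has width at most $4\pi$, with equality only for the round metric. Song \cite{Song} later found a minimal surface of area less than $4\pi$ in every closed three-manifold with $R\geq6$ other than the unit sphere. All of these proofs rest on the Gauss-Bonnet formula, and the last two also use three-dimensional Ricci flow.

Chu-Lee-Zhu \cite{CLZ} carried the first estimate to higher dimensions under positive bi-Ricci curvature. Through the Gauss equation, they turn information on the Jacobi operator into a spectral curvature bound for the hypersurface itself. The spectral volume comparison of Antonelli-Xu \cite{AX} then takes the place of Gauss-Bonnet. Further systolic results of this kind are in \cite{CH,KS,Zhu}. To our knowledge, the second estimate has had no counterpart for scalar curvature in dimensions above three.

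Here we use the idea of \cite{CLZ} to obtain one. A \emph{sweepout} is an $L^1$-continuous family $\{\Omega_t\}_{t\in[0,1]}$ of sets of finite perimeter with $\Omega_0=\emptyset$ and $\Omega_1=M$. The \emph{width} is
$$
W(M,g):=\inf_{\{\Omega_t\}}\ \sup_{t}\ \Area_g(\partial\Omega_t).
$$
The unit sphere has width $|\Sp^n|$ by the isoperimetric inequality. The question is whether $R\geq n(n+1)$ forces $W\leq|\Sp^n|$.

For $n\geq3$ some further hypothesis is necessary, even if $\Ric>0$. Indeed, the product of a fixed small two-sphere with an $(n-1)$-sphere of radius $\ell$ has Cheeger constant at least $c/\ell$, hence width at least $c\,\ell^{n-2}$. The same issue arises for volume. There Bray \cite{Bray} proposed the additional assumption $\Ric\geq(1-\ve)n$, and Zhang \cite{Zhang} proved the sharp volume bound when $\Ric$ is also bounded above. We work under Zhang's hypotheses.

\begin{thm}\label{main}
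For every $n\geq2$ and $\Lambda\geq n$ there is $\ve>0$ with the following property. If $(M^{n+1},g)$ is closed and simply connected with
$$
R\geq n(n+1)\quad\mbox{and}\quad(1-\ve)n\leq\Ric\leq\Lambda,
$$
then $W(M,g)\leq|\Sp^n|$. Equality holds if and only if $(M,g)$ is the unit sphere.
\end{thm}

This is deduced from a local statement which assumes nothing about curvature beyond the scalar bound. Fix $\alpha\in(0,1)$ and let $g_0$ be the round metric.

\begin{thm}\label{local}
There is $\delta=\delta(n,\alpha)>0$ such that every smooth metric $g$ on $\Sp^{n+1}$ with $\|g-g_0\|_{C^{1,\alpha}}\leq\delta$ and $R\geq n(n+1)$ has the following properties.
\begin{itemize}
\item[(i)] There is an embedded minimal $n$-sphere $\Sigma$ with
$$W(\Sp^{n+1},g)\leq\Area(\Sigma)\leq|\Sp^n|,$$
and the last inequality is strict unless $g$ is isometric to $g_0$.
\item[(ii)] For each $h\geq0$ there is an embedded $n$-sphere of constant mean curvature $h$ and area at most $(1+h^2/n^2)^{-n/2}|\Sp^n|$.
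\item[(iii)] For each $0<v\leq|\Sp^{n+1}|/2$ there is a set of volume $v$ whose perimeter is at most that of a geodesic ball of volume $v$ in $g_0$.
\end{itemize}
\end{thm}

The hemisphere has no such local rigidity, by Brendle-Marques-Neves \cite{BMN}. For the volume, a local comparison was proved by Yuan \cite{Yuan}. Our constants are not explicit, and we do not know whether the upper bound $\Lambda$ can be removed from Theorem \ref{main}.

The main difficulty is that min-max hypersurfaces are unstable, so an upper bound for the first Jacobi eigenvalue gives no contradiction by itself. We therefore follow the least critical value of $\Area-h\Vol$ for all $h\geq0$ at once. The eigenvalue bound becomes a differential inequality in $h$, a min-max analogue of Bray's inequality for the isoperimetric profile \cite{Bray}. When $h\neq0$ and $n\geq3$, the Gauss equation in a single direction, as used in \cite{CLZ}, loses a multiple of $h^2$. So we use the traced equation, and in place of \cite{AX} we prove a local volume comparison for the operator $-2\Delta+R$. As in \cite{BBN,CLZ}, rigidity comes from a foliation by extremal hypersurfaces. We produce it with Bony's maximum principle.

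Section \ref{s2} proves Theorem \ref{local}, and Section \ref{s3} derives Theorem \ref{main}. Appendix \ref{app} contains a second variation formula.

\section{Proof of Theorem \ref{local}}\label{s2}

\subsection{Width inequality}
Let $\gamma_0$ be the round metric on $\Sp^n$ and put $L=-\Delta_{\gamma_0}-n$. The kernel $\K$ of $L$ consists of the first spherical harmonics. We begin with the volume comparison.

\begin{thm}\label{spec}
There is $\delta_0=\delta_0(n,\alpha)>0$ such that every smooth metric $\gamma$ on $\Sp^n$ with $\|\gamma-\gamma_0\|_{C^{1,\alpha}}\leq\delta_0$ satisfies
$$
\lambda_1(-2\Delta_\gamma+R_\gamma)\leq n(n-1)\left(\frac{|\Sp^n|}{\Vol(\gamma)}\right)^{2/n}.
$$
Equality holds only if $\gamma$ has constant curvature.
\end{thm}

\begin{proof}
Let $\mathcal T$ be the space of tensors $2\vp\gamma_0+\tau$, where $\vp\perp\K$ and $\tau$ is trace-free and divergence-free. By York's decomposition \cite{York}, there is a bounded linear map $k\mapsto V(k)$, from $C^{1,\alpha}$ symmetric tensors to $C^{2,\alpha}$ vector fields, with $k-\mathcal L_{V(k)}\gamma_0\in\mathcal T$. The $\K$-component of the trace is removed using $\nabla^2x=-x\gamma_0$ for $x\in\K$.

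For a small vector field $V$, put $\Psi_V(x)=\exp_xV(x)$ and $\mathcal E(V)=\Psi_V^*\gamma-\gamma_0-\mathcal L_V\gamma_0$. Then
$$\|\mathcal E(V)\|_{C^{1,\alpha}}\leq C(\delta_0+\|V\|^2_{C^{2,\alpha}}).$$
So $V\mapsto-V(\mathcal E(V))$ preserves a closed $C^{2,\alpha}$-ball of radius $C\delta_0$. This ball is compact in $C^{2,\alpha/2}$, and the map is continuous in that topology. Schauder's theorem gives a fixed point, and for it $\Psi_V^*\gamma-\gamma_0\in\mathcal T$. After pulling back and rescaling, we may therefore assume
$$
\gamma=\gamma_0+k,\qquad k=2\vp\gamma_0+\tau\in\mathcal T,\qquad\int\vp\,dV_{\gamma_0}=0,\qquad\|k\|_{C^1}\leq C\delta_0 .
$$

The test function $\psi=(dV_{\gamma_0}/dV_\gamma)^{1/2}$ gives $\lambda_1\leq F(\gamma)/|\Sp^n|$, with $F$ as in \eqref{F}. Since $\vp$ is orthogonal to the constants and to $\K$, we have $\int|\nabla\vp|^2\geq2(n+1)\int\vp^2$. Moreover,
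$$
n+2-\frac{(n+1)(n^2+2n-4)}{n(n-1)}=\frac{4-2n^2}{n(n-1)}<0 .
$$
Hence the quadratic form in Lemma \ref{second} is at most $-c\|k\|^2_{H^1}$. For small $\delta_0$ that lemma gives $F(\gamma)\Vol(\gamma)^{2/n}\leq n(n-1)|\Sp^n|^{1+2/n}$, with equality only if $k=0$.
\end{proof}

Now let $g$ be as in Theorem \ref{local}. Throughout, $r\in(0,2)$, $h$ and $\kappa$ are related by
$$
h=n\cot r,\qquad\kappa=\sin^{-2}r=1+h^2/n^2 .
$$
Let $A_0(h)=\kappa^{-n/2}|\Sp^n|$ and $V_0(h)$ be the boundary area and the volume of a $g_0$-ball of radius $r$. Put $\omega_0=A_0-hV_0$. Since $dh/dr=-n\kappa$,
\begin{equation}\label{model}
\omega_0'=-V_0,\qquad\omega_0''=\frac{A_0}{n\kappa},\qquad\frac{A_0'}{A_0}=-\frac{h}{n\kappa}.
\end{equation}
We consider the functional $E_h(\Omega)=\Area_g(\partial\Omega)-h\Vol_g(\Omega)$, whose general min-max theory is developed in \cite{ZZ}. We need only an elementary local version.

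\begin{defn}
An $\eta$-ball at level $h$ is a smooth domain
$$
\Omega=\{\exp_p(s\theta):\theta\in\Sp^n\subset T_p\Sp^{n+1},\ 0\leq s<r(1+w(\theta))\}
$$
with $\|w\|:=\|w\|_{C^{2,\alpha}}\leq\eta$. Here $\exp$ is taken with respect to $g_0$. The description is centered if $w\perp\K$.
\end{defn}

Moving $p$ by $rv$ changes the $\K$-component of $w$ by $-\langle v,\theta\rangle$ to leading order. So for small $\eta$, an $\eta$-ball has a unique centered description with center within $C\eta r$ of $p$. It depends continuously on the domain, and its function has norm at most $C\eta$.

In the coordinates $x\mapsto\exp_p(rx)$, $|x|\leq3/2$, the metrics $r^{-2}g_0$ lie in a compact family, and $r^{-2}g$ is $C\delta$-close to $r^{-2}g_0$ in $C^{1,\alpha}$. Thus the following expansions hold with constants depending only on $n$ and $\alpha$:
\begin{align}
H-h&=r\kappa\,(Lw+\mathcal E),\qquad\|\mathcal E\|_{C^\alpha}\leq C(\delta+\|w\|^2),\label{eH}\\
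E_h(\Omega)&=\omega_0+\tfrac12r^2\kappa^{1-n/2}\int_{\Sp^n}wLw+O\big(r^n(\delta+\|w\|^3)\big),\label{eE}\\
\Vol_g(\Omega)&=V_0+rA_0\bar w+O\big(r^{n+1}(\delta+\|w\|^2)\big).\label{eV}
\end{align}
Here $H$ is the mean curvature for the outward normal $\nu$, and $\bar w$ is the mean of $w$. Also, $\kappa$ times the induced metric is $C(\delta+\|w\|)$-close to $\gamma_0$ in $C^{1,\alpha}$.

We fix $\eta=\eta(n,\alpha)$ small, and we will take $\delta$ much smaller. Let $\mathcal C_h$ be the set of $\eta$-balls at level $h$ with $H\equiv h$. Applying \eqref{eH} to the centered description shows that its elements are $C\delta$-balls. By elliptic regularity, the union of the $\mathcal C_h$ over a compact range of $h$ is compact in the smooth topology.

On a hypersurface with second fundamental form $B$, write
$$
J=-\Delta-\Ric(\nu,\nu)-|B|^2,\qquad Q(\vp)=\int\vp J\vp .
$$
Define
$$
\Theta(y)=\tfrac12\big(n+1-(n-1)y^{-2/n}\big).
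$$
This function is increasing, and $\Theta(1)=1$.

\begin{lma}\label{eig}
Let $\Sigma$ bound an $\eta$-ball at level $h$, and put $y=\Area(\Sigma)/A_0(h)$. Then $\Theta(y)\geq1/2$ and
$$
\lambda_1(J)\leq-n\kappa\,\Theta(y)+\tfrac{n+1}{2n}\sup_\Sigma|H^2-h^2| .
$$
If $H\equiv h$, $y=1$ and $\lambda_1(J)=-n\kappa$, then
\begin{itemize}
\item $\Sigma$ is isometric to the round sphere of radius $\sin r$;
\item $\Sigma$ is totally umbilic;
\item $J=-\Delta-n\kappa$.
\end{itemize}
\end{lma}

\begin{proof}
The first claim holds because $y=1+O(\eta)$. Let $\mathring B$ be the trace-free part of $B$. The traced Gauss equation reads
$$
2J=-2\Delta+R_\Sigma-R-\tfrac{n+1}{n}H^2-|\mathring B|^2 .
$$
We have $R+\frac{n+1}{n}h^2\geq n(n+1)\kappa$. By Theorem \ref{spec},
$$\lambda_1(-2\Delta+R_\Sigma)\leq n(n-1)\kappa y^{-2/n}.$$
This proves the inequality. In the equality case, Theorem \ref{spec} shows that $\Sigma$ is round. Since the first eigenfunction is positive, we also get $\mathring B=0$ and $R=n(n+1)$ along $\Sigma$. The formula for $J$ follows.
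\end{proof}

In particular, $\lambda_1(J)<0$ on the boundary of every element of $\mathcal C_h$.

\begin{lma}\label{pass}
There is $\sigma=\sigma(n,\alpha)>0$ such that the following hold when $\delta\ll\sigma$.
\begin{itemize}
\item[(a)] Let $\{\Omega_s\}_{s\in[-1,1]}$ be a smooth family of $\sigma$-balls at level $h$, with $H>h$ on $\partial\Omega_{-1}$ and $H<h$ on $\partial\Omega_1$. Then some $\Omega\in\mathcal C_h$ has $E_h(\Omega)\leq\max_sE_h(\Omega_s)$.
\item[(b)] If moreover $h\geq0$, the family extends to a sweepout with the same maximum of $E_h$.
\end{itemize}
\end{lma}

\begin{proof}
Move the boundary with outward speed $\phi=(h-H)/\kappa$. This flow does not increase $E_h$. By \eqref{eH}, it has the form $\partial_tw=-Lw+\mathcal E'$, where $\mathcal E'=O(\delta+\|w\|^2)$ in parabolic H\"older norms. Fix $T>0$. By Schauder theory, if $\delta$ and $\|w(0)\|$ are small, the solution exists on $[0,T]$ and
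\begin{equation}\label{lin}
\|w(t)-e^{-tL}w(0)\|\leq C_T(\delta+\|w(0)\|^2).
\end{equation}

Write a centered function as $w=\bar w+w^\perp$. Choose $\vartheta\in(0,1)$ so that $\|w^\perp\|\leq\vartheta|\bar w|$ implies $\int wLw\leq-\frac n2|\Sp^n|\bar w^2$. Then choose $T$ so that $e^{nT}\geq4$ and $e^{-TL}$ has norm at most $\vartheta/4$ on functions orthogonal to the constants and to $\K$.

For small $\beta>0$, let $\mathcal B$ be the set of domains whose centered function satisfies $|\bar w|\leq\beta$ and $\|w^\perp\|\leq\beta$. Take $\delta\ll\sigma\ll\beta^2$, so that $\sigma$-balls lie in $\mathcal B$. By \eqref{lin}, a flow starting in $\mathcal B$ consists of $\eta$-balls up to time $T$. At that time the center has moved by $O(\beta^2r)$, and the new centered function $w_1$ satisfies
\begin{equation}\label{step}
\bar w_1=e^{nT}\bar w+O(\beta^2),\qquad\|w_1^\perp\|\leq\vartheta\beta .
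\end{equation}

We inspect the flow at the times $jT$. At the first such time at which it is outside $\mathcal B$, either $\bar w<-\beta$ or $\bar w>\beta$. We say that it exits inward or outward, respectively. If $|\bar w|=\beta$ at one step, then by \eqref{step} the flow exits at the next step with the same sign. So the sets of $s$ for which $\Omega_s$ exits inward and outward are disjoint and open.

If a flow never exits, it exists for all time with uniform smooth bounds, which may depend on $g$ and $h$. Since $E_h$ is bounded below along it, a subsequence converges to an element of $\mathcal C_h$, with no larger value of $E_h$.

We claim that $\Omega_{-1}$ exits inward. The speed solves $\kappa\,\partial_t\phi=-J\phi$, so it stays negative and the domains shrink. By \eqref{eV} and $\sigma\ll\beta$, an outward exit is impossible. If there were no exit, the monotone flow would converge smoothly to some $\Omega\in\mathcal C_h$. Transplant the positive first eigenfunction $u$ of $\partial\Omega$ to the flowing hypersurfaces. As its eigenvalue is negative, we would have
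$$\frac d{dt}\int|\phi|u\geq c\int|\phi|u\qquad\mbox{for large }t,$$
with $c>0$. This contradicts $\phi\to0$. In the same way $\Omega_1$ exits outward. Since $[-1,1]$ is connected, some $\Omega_s$ never exits, which proves (a).

For (b), follow the flows of $\Omega_{\pm1}$ until they exit, and then deform $w^\perp$ linearly to zero. By \eqref{eE}, \eqref{step} and the choice of $\vartheta$, we have $E_h\leq\omega_0-c\beta^2r^n$ during this linear deformation. This is less than $E_h(\Omega_{\pm1})\geq\omega_0-C\sigma r^n$.

Finally, pass through concentric $g_0$-balls $B_\rho$ to $\emptyset$ or to $\Sp^{n+1}$. We have
$$
E_h(B_\rho)\leq(1+C\delta)\big(\Area_{g_0}(\partial B_\rho)-(1-C\delta)h\Vol_{g_0}(B_\rho)\big).
$$
The right side increases in $\rho$ for $\rho\leq(1-\beta)r$ and decreases for $\rho\geq(1+\beta)r$. So it also stays below $\omega_0-c\beta^2r^n$, after decreasing $c$.
\end{proof}

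By \eqref{eH}, Lemma \ref{pass} applies to the $g_0$-balls of radii $r(1+s\sigma)$. Thus $\mathcal C_h\neq\emptyset$, and we can define
$$
\omega(h)=\min_{\Omega\in\mathcal C_h}E_h(\Omega).
$$
This function is lower semicontinuous by compactness.

\begin{prop}\label{ineq}
For every $h\geq0$ the following hold.
\begin{itemize}
\item[(a)] There is a sweepout on which the maximum of $E_h$ is $\omega(h)$.
\item[(b)] $\omega(h)\leq\omega_0(h)$, and some $\Omega\in\mathcal C_h$ has $\Area(\partial\Omega)\leq A_0(h)$.
\item[(c)] If $\omega(0)=|\Sp^n|$, then $\omega(h)=\omega_0(h)$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\Omega\in\mathcal C_h$ attain $\omega(h)$. Let $A$ be its boundary area, and let $u>0$ and $\lambda<0$ be the first eigenfunction and eigenvalue of $J$. Let $\Omega_s$ be bounded by the normal graph of $su$, where $|s|\leq s_0$. Then
$$
H=h+\lambda su+O(s^2),\qquad E_h(\Omega_s)=\omega(h)+\tfrac12\lambda s^2\int u^2+O(s^3).
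$$
For small $s_0$, the function $E_h(\Omega_s)$ is strictly concave in $s$, and the family satisfies the hypotheses of Lemma \ref{pass}. This proves (a).

Those hypotheses also hold at all levels $h'$ near $h$. Hence
$$\omega(h')\leq\Phi(h'):=\max_sE_{h'}(\Omega_s),$$
with equality at $h'=h$. The function $\Phi$ is smooth near $h$. By the Cauchy-Schwarz inequality and Lemma \ref{eig},
\begin{equation}\label{barrier}
\Phi'(h)=-\Vol(\Omega),\qquad
\Phi''(h)=\frac{(\int u)^2}{|\lambda|\int u^2}\leq\frac A{|\lambda|}\leq\frac{A}{n\kappa\,\Theta(A/A_0)} .
\end{equation}

These upper barriers and lower semicontinuity show that $\omega$ is continuous and locally semiconcave. Let $\omega'_+$ be its right derivative, and put
$$
a=\omega-h\omega'_+,\qquad y=a/A_0 .
$$
Where $\omega$ is differentiable, \eqref{barrier} gives $a(h)=A$. By right continuity and compactness, $a(h)$ is the boundary area of an element of $\mathcal C_h$ for every $h$. In particular $y=1+O(\delta)$.

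As measures, $da=-h\,d\omega_+'$. The singular part of $d\omega'_+$ is nonpositive, and its absolutely continuous part is bounded by \eqref{barrier}. Using \eqref{model}, we obtain on $[0,\infty)$
\begin{equation}\label{ode}
d\log y\geq\frac h{n\kappa}\Big(1-\frac1{\Theta(y)}\Big)\,dh .
\end{equation}

Suppose that $y(h_0)>1$. By \eqref{ode}, $y$ has no downward jumps and is nondecreasing while $y>1$. So $y\geq y(h_0)$ on $[h_0,\infty)$, and there $d\log y\geq c\,h\kappa^{-1}dh$ with $c>0$. Since $\int^\infty h\kappa^{-1}dh=\infty$, this contradicts $y=1+O(\delta)$. Therefore $a\leq A_0$. Next,
$$
\Big(\frac{\omega-\omega_0}h\Big)'=\frac{A_0-a}{h^2}\geq0\quad\mbox{a.e.},
$$
and $\omega-\omega_0\to0$ as $h\to\infty$ by \eqref{eE}. This proves (b).

If $\omega(0)=|\Sp^n|$, then $y(0)=1$. By \eqref{ode}, the nonnegative function $-\log y$ satisfies $d(-\log y)\leq C(-\log y)\,dh$. Gronwall's inequality gives $y\equiv1$, and the last display gives (c).
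\end{proof}

\subsection{Rigidity}
In this subsection we assume $\omega(0)=|\Sp^n|$, so that $\omega=\omega_0$ on $[0,\infty)$. For $h>0$, call $\Omega\in\mathcal C_h$ \emph{extremal} if $E_h(\Omega)=\omega_0(h)$. Extremal domains exist at every level.

For an extremal domain, the barrier $\Phi$ touches $\omega_0$ from above. So $\Vol(\Omega)=V_0$, $A=A_0$ and $\Phi''\geq\omega_0''$. By \eqref{model} and \eqref{barrier} we get $\lambda=-n\kappa$. Thus $\partial\Omega$ has the three properties listed in Lemma \ref{eig}.

\begin{prop}\label{parallel}
Let $\Omega$ be extremal at level $n\cot r_0>0$. For $r$ near $r_0$, its parallel domain at signed distance $r-r_0$ is extremal at level $n\cot r$.
\end{prop}

We use Bony's maximum principle \cite{Bony}, in the following special case of \cite[Proposition 4]{BS}. Let $X$ be a smooth vector field on an open subset of Euclidean space, and let $e\geq0$ be a smooth function with $XXe\leq C(e+|de|)$. Then an integral curve of $X$ which meets $\{e=0\}$ stays in that set.

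\begin{proof}[Proof of Proposition \ref{parallel}]
Constants in this proof may depend on $g$ and $\Omega$. Put $\Sigma=\partial\Omega$ and $h_0=n\cot r_0$. Since $\Sigma$ is round and $J=-\Delta-n\kappa$, we may identify $\ker J$ with $\K$. We regard functions on normal graphs over $\Sigma$ as functions on $\Sigma$.

By the implicit function theorem, for $z=(\xi,h)\in\K\times\mathbb R$ near $z_0=(0,h_0)$ there is a unique small $w\perp\K$ such that the graph $\Sigma_z=\partial\Omega_z$ of $\xi+w$ satisfies
$$
\zeta:=H-h\in\K .
$$
Put $f(z)=E_h(\Omega_z)$ and $e(z)=f(z)-\omega_0(h)$. For a vector $Y$ in the parameter space, let $\vp_Y$ be the corresponding normal speed. At $z_0$ it equals $d\xi(Y)-dh(Y)/(n\kappa)$. The first variation formula gives
\begin{equation}\label{first}
df(Y)=\int\zeta\vp_Y-\Vol(\Omega_z)\,dh(Y).
\end{equation}
Taking $Y$ in the $\xi$-directions shows that $|\zeta|\leq C|de|$ near $z_0$.

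We first check that $e\geq0$ near $z_0$. Let $x_z$ be the projection of the constant $1$ to the orthogonal complement of $\K$ in $L^2(\Sigma_z)$. Consider the normal graphs of $sx_z$ over $\Sigma_z$, for $|s|\leq s_0$. At $z_0$ this is the family used in Proposition \ref{ineq}. So for $z$ near $z_0$ it satisfies the hypotheses of Lemma \ref{pass}, and $E_h$ is concave along it. The derivative of $E_h$ at $s=0$ is $\int\zeta x_z=0$. Hence the maximum is $f(z)$, and $f(z)\geq\omega(h)=\omega_0(h)$.

Next we choose $X$. Let $u>0$ be the normalized first eigenfunction of $J$ on $\Sigma_z$, with eigenvalue $\lambda<0$. Put $\mathcal V_z=\mathbb Ru\oplus\K\subset L^2(\Sigma_z)$. At $z_0$, the map $Y\mapsto\vp_Y$ is an isomorphism onto $\mathcal V_{z_0}$, and $Q$ is coercive on $\mathcal V_{z_0}^\perp$. By continuity, near $z_0$ there are a smooth vector field $X$ and a smooth function $t$ such that
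$$
dh(X)=1,\qquad\chi:=tu-\vp_X\perp\mathcal V_z ,
$$
and $Q$ is positive definite on $\mathcal V_z^\perp$.

Now differentiate $H-h=\zeta$ along $X$. The tangential part of the motion contributes $O(|\zeta|)$, because $\nabla H=\nabla\zeta$. So
$$
J\vp_X-1=X\zeta+O(|\zeta|),\qquad X\zeta\in\K .
$$
Differentiating \eqref{first} then gives
$$XXf=Q(\vp_X)-2\int\vp_X+O(|\zeta|).$$
Since $\chi\perp\K$, we also have $\int\chi(J\vp_X-1)=O(|\zeta|)$. Expanding $tu=\vp_X+\chi$, we find, with $A=\Area(\Sigma_z)$,
\begin{equation}\label{XX}
\begin{split}
XXf+Q(\chi)&=t^2\lambda\int u^2-2t\int u+O(|\zeta|)\\
&\leq\frac A{|\lambda|}+C|\zeta|\leq\frac{A}{n\kappa\,\Theta(A/A_0)}+C|\zeta| .
\end{split}
\end{equation}
The last step is Lemma \ref{eig}. By \eqref{model} and \eqref{first}, $A-A_0=e-h\,Xe+O(|\zeta|)$. Subtracting $\omega_0''=A_0/(n\kappa)$ from \eqref{XX} therefore yields
$$
XXe+Q(\chi)\leq C(e+|de|).
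$$

By Bony's principle, $e$ vanishes along the integral curve of $X$ through $z_0$. Along that curve $de=0$, so $\zeta=0$ and each $\Omega_z$ is extremal. Also $XXe=0$ there, which forces $\chi=0$. Since $u$ is constant on an extremal boundary, $\vp_X$ is constant on $\Sigma_z$. Finally, $\Vol(\Omega_z)=V_0(h)$ gives $\vp_X=-1/(n\kappa)=dr/dh$. So the hypersurfaces move with unit normal speed with respect to $r$.
\end{proof}

\begin{lma}\label{everywhere}
If $\omega(0)=|\Sp^n|$, then $g$ has constant sectional curvature $1$.
\end{lma}

\begin{proof}
Start from any extremal domain. Smooth limits of extremal domains at positive levels are extremal. So by Proposition \ref{parallel} and compactness, the domain belongs to a family $\{\Omega_r\}_{0<r<\pi/2}$ of parallel extremal domains. Their boundaries are round and umbilic, with $H=n\cot r$. Hence the metric on the region they sweep out is $dr^2+\sin^2r\,\gamma_0$. As $r\to0$ the domains shrink to a point $q$, and $\Omega_r=B^g_r(q)$. Thus the set
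$$
G=\{q: g\mbox{ has constant curvature }1\mbox{ on }B^g_{\pi/2}(q)\}
$$
is not empty.

Let $q\in G$ and $q'\in B^g_{\pi/2}(q)$. For small $r$, the ball $B^g_r(q')$ has $H=n\cot r$ and $E_h=\omega_0(h)$. After rescaling, it converges as $r\to0$ to an ellipsoid which is $C\delta$-close to the unit ball. So it is an $\eta$-ball for small $r$, and it is extremal. The previous paragraph, applied to this ball, gives $q'\in G$. Thus $G$ contains its own $\pi/2$-neighborhood, and so $G=\Sp^{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
Let $\Sigma$ bound a domain attaining $\omega(0)$. Then (i) follows from Proposition \ref{ineq} and Lemma \ref{everywhere}. Part (ii) is contained in Proposition \ref{ineq}(b). For (iii), choose $h\geq0$ with $V_0(h)=v$. The sweepout of Proposition \ref{ineq}(a) contains a set of volume $v$. Its perimeter is at most $\omega(h)+hv\leq\omega_0(h)+hV_0(h)=A_0(h)$.
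\end{proof}

\section{Proof of Theorem \ref{main} using compactness}\label{s3}

We use two known results.
\begin{itemize}
\item (Anderson \cite{And}.) Suppose a sequence of closed manifolds of fixed dimension has uniformly bounded $|\Ric|$ and diameter. Suppose also that all balls below a fixed radius have volume at least $1-\ve_0$ times the Euclidean one, for a dimensional constant $\ve_0>0$. Then, after pulling back by diffeomorphisms, a subsequence converges in $C^{1,\alpha'}$ for every $\alpha'<1$.
\item (Cheeger-Colding \cite{CC}, Colding \cite{Col}.) Suppose $\Ric_{g_j}\geq n-o(1)$ in dimension $n+1$, and the volume of $B_1(x_j)$ tends to that of a unit ball in $\Sp^{n+1}$. Then $B_{1/2}(x_j)$ converges to the corresponding spherical ball in the Gromov-Hausdorff sense.
\end{itemize}

\begin{lma}\label{vol}
Suppose $(M_j^{n+1},g_j)$ are closed and connected, with $\Ric\geq(1-\ve_j)n$, $\ve_j\to0$, and $W(M_j,g_j)\geq|\Sp^n|$. Then
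$$\Vol B_s(x)=(1+o(1))\Vol_{g_0}B_s$$
uniformly for $x\in M_j$ and $s\in(0,1]$.
\end{lma}

\begin{proof}
Let $b(s)$ be the integral of the polar Jacobian of $\exp_x$ at radius $s$, taken over the directions whose geodesics minimize up to length $s$. Then $\Area(\partial B_s(x))\leq b(s)$ and $\Vol B_s(x)=\int_0^sb$. Let $b_j(s)$ be the same quantity for the sphere of curvature $1-\ve_j$. By Bishop's theorem, $b/b_j$ is nonincreasing and at most $1$.

The balls centered at $x$ form a sweepout, so $\sup b\geq|\Sp^n|$. On the other hand, $b_j(s)$ converges uniformly to $|\Sp^n|\sin^ns$. Hence $b/b_j\geq1-o(1)$ at some radius $\pi/2+o(1)$, and therefore on all of $(0,1]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose the theorem fails for some $n$ and $\Lambda$. Then there are manifolds $(M_j,g_j)$ satisfying its hypotheses with $\ve_j\to0$, none isometric to the unit sphere, and with $W(M_j,g_j)\geq|\Sp^n|$.

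By Myers' theorem and Lemma \ref{vol}, Anderson's theorem applies. So a subsequence converges in $C^{1,\alpha'}$, with $\alpha'>\alpha$, to a closed manifold diffeomorphic to $M_j$ for large $j$. By the second result above, the limit is locally isometric to the unit sphere. It is simply connected, so it is the unit sphere.

For large $j$, we can therefore regard $g_j$ as a smooth metric on $\Sp^{n+1}$ with $\|g_j-g_0\|_{C^{1,\alpha}}\leq\delta$. Theorem \ref{local}(i) then gives $W(M_j,g_j)<|\Sp^n|$, a contradiction.
\end{proof}

\appendix
\section{Second variation under metric deformation}\label{app}

For a metric $\gamma$ on $\Sp^n$, put
\begin{equation}\label{F}
F(\gamma)=\int\Big(R_\gamma+\frac12\Big|\nabla\log\frac{dV_\gamma}{dV_{\gamma_0}}\Big|_\gamma^2\Big)\,dV_{\gamma_0}.
\end{equation}
This equals $\int(2|\nabla\psi|^2+R_\gamma\psi^2)\,dV_\gamma$ for $\psi^2=dV_{\gamma_0}/dV_\gamma$. The quantity $\mathcal F=\log F+\frac2n\log\Vol$ is scale invariant. Expansions like the following one go back to Fischer-Marsden \cite{FM}.

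\begin{lma}\label{second}
Let $k=2\vp\gamma_0+\tau$ be $C^1$-small, where $\vp$ has mean zero and $\tau$ is trace-free and divergence-free. Then, up to an error $O(\|k\|_{C^1}\|k\|^2_{H^1})$, the difference $\mathcal F(\gamma_0+k)-\mathcal F(\gamma_0)$ equals
$$
\frac1{|\Sp^n|}\int\Big((n+2)\vp^2-\frac{n^2+2n-4}{2n(n-1)}|\nabla\vp|^2-\frac{|\nabla\tau|^2+2|\tau|^2}{4n(n-1)}\Big)\,dV_{\gamma_0}.
$$
\end{lma}

\begin{proof}
After one integration by parts,
$$F(\gamma_0+k)=\int\big(a(k)+c(k)(\nabla k,\nabla k)\big)\,dV_{\gamma_0}$$
with smooth coefficients $a$ and $c$. By approximation, this formula remains valid for pull-backs of smooth metrics by $C^2$ diffeomorphisms. It shows that the second-order Taylor expansion has an error of the stated size.

The first variations of $F$ and $\Vol$ are $-(n-1)\int\tr k$ and $\frac12\int\tr k$. So $\gamma_0$ is a critical point of $\mathcal F$, and the quadratic term may be computed along any path. There is no mixed term in $\vp$ and $\tau$, since it could involve $\tau$ only through its trace and divergence.

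For the conformal part, the transformation law of the scalar curvature gives
$$
F(e^{2\vp}\gamma_0)=\int e^{-2\vp}\Big(n(n-1)-\frac{n^2+2n-4}2|\nabla\vp|^2\Big)\,dV_{\gamma_0},
$$
while $\Vol(e^{2\vp}\gamma_0)=\int e^{n\vp}\,dV_{\gamma_0}$. Expanding yields the terms in $\vp$.

Along $\gamma_0+t\tau$, the scalar curvature and the volume form change by $O(t^2)$. So up to a constant, $\mathcal F$ agrees to second order with the logarithm of $\Vol^{2/n-1}\int R\,dV$. The second derivative of the latter functional at $t=0$ is
$$-\frac12|\Sp^n|^{2/n-1}\int\big(|\nabla\tau|^2+2|\tau|^2\big)$$
by \cite[Theorem 4.60]{Besse}. This yields the term in $\tau$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{And} M. T. Anderson, \emph{Convergence and rigidity of manifolds under Ricci curvature bounds}, Invent. Math. 102 (1990).
\bibitem{AX} G. Antonelli and K. Xu, \emph{New spectral Bishop-Gromov and Bonnet-Myers theorems and applications to isoperimetry}, arXiv:2405.08918.
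\bibitem{Besse} A. Besse, \emph{Einstein manifolds}, Springer, 1987.
\bibitem{Bony} J.-M. Bony, \emph{Principe du maximum, in\'egalit\'e de Harnack et unicit\'e du probl\`eme de Cauchy pour les op\'erateurs elliptiques d\'eg\'en\'er\'es}, Ann. Inst. Fourier 19 (1969).
\bibitem{Bray} H. Bray, \emph{The Penrose inequality in general relativity and volume comparison theorems involving scalar curvature}, thesis, Stanford University, 1997.
\bibitem{BBN} H. Bray, S. Brendle and A. Neves, \emph{Rigidity of area-minimizing two-spheres in three-manifolds}, Comm. Anal. Geom. 18 (2010).
\bibitem{BMN} S. Brendle, F. C. Marques and A. Neves, \emph{Deformations of the hemisphere that increase scalar curvature}, Invent. Math. 185 (2011).
\bibitem{BS} S. Brendle and R. Schoen, \emph{Classification of manifolds with weakly $1/4$-pinched curvatures}, Acta Math. 200 (2008).
\bibitem{CC} J. Cheeger and T. H. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
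\bibitem{CH} J. Chen and H. Hong, \emph{Homological $k$-systole in $n$-manifolds with positive intermediate curvature}, arXiv:2601.12461.
\bibitem{CLZ} J. Chu, M.-C. Lee and J. Zhu, \emph{Homological $n$-systole in $(n+1)$-manifolds and bi-Ricci curvature}, arXiv preprint, 2024.
\bibitem{Col} T. H. Colding, \emph{Ricci curvature and volume convergence}, Ann. of Math. 145 (1997).
\bibitem{FM} A. Fischer and J. Marsden, \emph{Deformations of the scalar curvature}, Duke Math. J. 42 (1975).
\bibitem{KS} D. Kazaras and P. Sweeney Jr., \emph{Volumes, areas, and lengths in $\Sp^1\times\mathbb{RP}^3$}, arXiv:2612.02864.
\bibitem{MN} F. C. Marques and A. Neves, \emph{Rigidity of min-max minimal spheres in three-manifolds}, Duke Math. J. 161 (2012).
\bibitem{Song} A. Song, \emph{Embeddedness of least area minimal hypersurfaces}, J. Differential Geom. 110 (2018).
\bibitem{York} J. W. York, \emph{Covariant decompositions of symmetric tensors in the theory of gravitation}, Ann. Inst. H. Poincar\'e Sect. A 21 (1974).
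\bibitem{Yuan} W. Yuan, \emph{Volume comparison with respect to scalar curvature}, Anal. PDE 16 (2023).
\bibitem{Zhang} Y. Zhang, \emph{Scalar curvature volume comparison theorems for almost rigid sphere}, arXiv preprint, 2019.
\bibitem{ZZ} X. Zhou and J. J. Zhu, \emph{Min-max theory for constant mean curvature hypersurfaces}, Invent. Math. 218 (2019).
\bibitem{Zhu} J. Zhu, \emph{Sharp volume and systolic inequalities under positive bi-Ricci curvature}, arXiv:2611.35643.
\end{thebibliography}

\end{document}
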